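\documentclass{article}
\usepackage{amsmath,amssymb}

\def\e{{\varepsilon}}
\def\sp{\mathop{\rm sp}\nolimits}
\def\st{{\sc Stretch}}
\def\tw{{\sc Twang}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\title{Long Cascades of Twangs and Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent One polygonization of $n$ points can be turned into another by a
``stretch'' followed by a cascade of ``twangs''. The worst-case length of such
a cascade was known to lie between $\Omega(n^2)$ and $O(n^n)$. We show that it
is $\Theta(n^3)$. We also construct a red-blue matching of $n$ segments that
has a single crossing, and whose only untangling by flips takes $\Omega(n^2)$
steps. The previous lower bound on shortest untangling sequences was linear.
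\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane. A \emph{polygonization} of $S$ is
a simple polygon with vertex set $S$. A natural way to explore polygonizations,
or to generate one at random~\cite{AH,ZSSM}, is to make a small change to a
polygon and then repair the damage by local steps. One repair may make another
necessary, and so a cascade begins. We ask how long it can last.

Two repair steps have been studied. The \emph{twang} of Damian, Flatland,
O'Rourke and Ramaswami~\cite{DFOR} releases the boundary from a point that it
visits twice. They connect any two polygonizations by $O(n^2)$ moves, each a
stretch followed by a cascade of twangs, or the reverse of this. For the
largest number $T(n)$ of twangs in a move they give the bounds $\Omega(n^2)$ and
$O(n^n)$, and they single out this gap as their main open problem. The older
\emph{flip} replaces two crossing segments by two non-crossing segments with the
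same endpoints. Van Leeuwen and Schoone~\cite{LS} showed that a tour admits
only $O(n^3)$ successive flips, and the same is true of a matching~\cite{BM}.

Our main result is that $T(n)=\Theta(n^3)$. The lower bound holds for points in
general position, starting from a simple polygon and a single stretch. As
in~\cite{DFOR}, a cascade may perform the available twangs in any order, and
the bound concerns the worst order. The upper bound shows that the
transformation algorithm of~\cite{DFOR} uses polynomially many atomic moves.

Our second result concerns the \emph{best} order of flips. Let $d(n)$ be the
least number such that every red-blue matching of $n$ segments can be made
crossing-free by at most $d(n)$ flips. The known bounds were $\Omega(n)$ and
$O(n^3)$~\cite{DDFGR,FGR}, with better upper bounds when the points are in
convex position or the red points are collinear~\cite{BMS,DDFGR}. We prove
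$d(n)=\Omega(n^2)$, by a matching that never offers more than one flip. It
consists of a crossing-free matching and one extra segment. Das et
al.~\cite{DDFGR} asked how many flips such a matching can take, and observed
that a bound of $o(n^2)$ would give $d(n)=o(n^3)$. Our example rules out that
approach. It does not close the gap for $d(n)$, and it does not apply to tours.

Two ingredients come from earlier work. Our upper bound counts crossings with
lines, as van Leeuwen and Schoone did for flips. The ring in our cubic
construction is a version of the pinwheel used for the quadratic bound
in~\cite{DFOR}. Here it serves to load a new device, the oscillator, in which
almost all of the twangs take place.

After recalling the moves, we prove the upper bound in Section~\ref{sec:upper}
and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:flips} treats
flips, and Section~\ref{sec:open} lists what remains open.

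\subsection{Wraps, Twangs and Stretches}

The following notions are from~\cite{DFOR}. A \emph{wrap} of $S$ is a cyclic
sequence of points of $S$, containing every point, that becomes a simple closed
curve when repeated points are pulled slightly apart. We keep this perturbation
with the wrap, so that coincident pieces have a definite order. A repeated
point is in \emph{double contact}.

\paragraph{Twang.} Let $a,b,c$ be consecutive and not collinear. The operation
\tw$(abc)$ is allowed if $b$ is in double contact and no other occurrence of
$b$ is \emph{nested} in this one, that is, lies inside $\triangle abc$ in the
perturbed curve. It replaces $abc$ by the convex chain $\sp(abc)$ that runs
from $a$ to $c$ along the convex hull of $(S\cap\triangle abc)\setminus\{b\}$,
on the side facing $b$. A hairpin $aba$ is replaced by $a$.

During a twang the curve slides across a region that contains no other part of
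the curve. So the result is a wrap, and two facts follow.
\begin{itemize}
\item[(N1)] At an interior vertex of $\sp(abc)$, the older occurrences are
nested in the new one. If there is only one older occurrence, and it is a true
corner, it may be twanged next.
\item[(N2)] Subpaths that remain $x$-monotone keep their vertical order.
\end{itemize}

\paragraph{Stretch.} Suppose that a vertex $v$ sees an interior point $x$ of an
edge $e=ab$. Then \st$(e,v)$ replaces $e$ by $(a,x^-,v,x^+,b)$, where $x^-$ and
$x^+$ lie on $e$ close to $x$, and removes $x^-$ and $x^+$ by two twangs.

\paragraph{Forward move.} A forward move starts from a polygonization and
applies \st$(e,v)$, with $x$ on the reflex side of $v$. It then twangs the
original occurrence of $v$, and goes on twanging until no double contact
remains. We let $T(n)$ be the largest number of twangs in a forward move on $n$
points, not counting the two inside the stretch.

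\section{Twang Cascade Upper Bound}
\label{sec:upper}

For a line $L$ through no vertex, let $\chi(L)$ be the number of edges of the
wrap that cross $L$, counted with multiplicity. Collinear points are allowed in
this section.

\begin{lemma}\label{lem:lines}
A twang increases no $\chi(L)$, and decreases some $\chi(L)$ by two.
\end{lemma}
\begin{pf}
A line crosses the convex chain $\sp(abc)$ at most twice. If it separates $a$
from $c$, it crosses each of $abc$ and $\sp(abc)$ once. If it does not, but
crosses $\sp(abc)$, then $\triangle abc$ reaches its far side. Hence $b$ lies
on that side, and $abc$ is crossed twice. This proves the first claim. Since
$b$ is an extreme point of $\triangle abc$, some line separates it from all
other points of $S$ in the triangle. That line crosses $abc$ twice and misses
$\sp(abc)$.
\end{pf}

\begin{theorem}\label{thm:upper}
Any $k$ successive forward moves contain at most $\frac12(n+2k)\binom n2$
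twangs outside their stretches. In particular $T(n)\le\frac12(n+2)\binom n2$.
\end{theorem}
\begin{pf}
For a wrap of $S$, the number $\chi(L)$ depends only on how $L$ partitions $S$.
There are at most $\binom n2$ such partitions into two nonempty parts. To see
this, perturb $S$ into general position, which keeps every partition separable,
and turn a separating line clockwise until it touches both parts. The two
points touched determine the partition.

Let $\Phi$ be the sum of $\chi$ over these partitions. Initially
$\Phi\le n\binom n2$. A stretch replaces the segment $x^-x^+$ by two segments
and then twangs, so it adds at most two to each term. By
Lemma~\ref{lem:lines}, every other twang decreases $\Phi$ by at least two.
\end{pf}

The transformation algorithm of~\cite{DFOR} makes $O(n^2)$ forward moves and
reverses some of them. Reversing one twang or stretch takes $O(n)$ atomic
moves. We obtain the following.

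\begin{corollary}
The forward moves of that algorithm contain $O(n^4)$ twangs in all, and the
whole algorithm uses $O(n^5)$ atomic moves.
\end{corollary}

\section{Twang Cascade Lower Bound}
\label{sec:lower}

The plan is to swing $m$ strands across $m$ points, about $2m$ times. This is
easy to arrange if many strands are already stacked on the same points. A
forward move, however, starts from a simple polygon, so the cascade has to
build the stack itself. We describe the swinging first.

\subsection{The Oscillator}

The oscillator has its own coordinates $(X,Y)$, and slopes are measured in
these coordinates. Let $\gamma(s)=(2+s,\;2+2s+s^2)$. For small $\eta>0$ and
much smaller $\zeta>0$, its points are
\[
p_i=-\gamma\big((2i-1)\eta\big),\qquad q_i=\gamma(2i\eta),\qquad
z_i=(0,i\zeta)\qquad(1\le i\le m),
\]
together with $f=(0,-1)$ and $g=(0,1)$. Write $P$, $Q$, $Z$ for the three
families. They have the following properties.
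\begin{itemize}
\item[(O1)] From left to right, $p_m,\dots,p_1$ is a concave chain and
$q_1,\dots,q_m$ is a convex chain. Their edges have slopes between $2$ and
$2.1$.
\item[(O2)] Every segment $p_iq_j$ has slope less than $1.1$, and crosses the
$Y$-axis at a height that tends to $0$ with $\eta$. Every segment from
$P\cup Q$ to $Z\cup\{f,g\}$ has slope less than $1.6$.
\item[(O3)] The segment $p_iq_i$ passes above $Z$, and $p_{i+1}q_i$ passes
below $Z$.
\end{itemize}
For (O3), note that the ray from the origin to $\gamma(s)$ has slope
$s+2/(2+s)$, which increases with $s\ge0$. So the segment from $-\gamma(s)$ to
$\gamma(s')$ passes above the origin if $s'>s$, and below it if $s'<s$.

Suppose that no other point of $S$ lies in the convex hull of the oscillator.
We call the oscillator \emph{loaded} if the wrap visits it in exactly $2m+2$
subpaths, or \emph{strands}, which from bottom to top are
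\[
\begin{array}{lcll}
C_0&=&(p_m,\dots,p_1,\;f,\;q_1,\dots,q_m),\\
C_j&=&(p_m,\dots,p_1,\;z_j,\;q_1,\dots,q_m) & (1\le j\le m),\\
C_j&=&(p_m,\dots,p_1,\;q_1,\dots,q_m) & (m<j\le 2m),\\
C_{2m+1}&=&(p_m,\dots,p_1,\;g,\;q_1,\dots,q_m).
\end{array}
\]
In the procedure below, $C_{2m+1}$ stays on $P$ and $C_0$ stays on $Q$. They
supply the double contacts that let the other strands leave.

\begin{center}\fbox{\begin{minipage}{0.93\linewidth}
\centerline{\sc Swing}\smallskip\hrule\medskip\small
For $i=1,\dots,m-1$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Twang $p_i$ in $C_0,C_1,\dots,C_{2m}$, in this order.
\item For $j=m,\dots,1$, twang $z_j$ in every strand through it except the
highest, from the bottom up.
\item Twang $q_i$ in $C_{2m+1},C_{2m},\dots,C_1$, in this order.
\item For $j=1,\dots,m$, twang $z_j$ in every strand through it except the
lowest, from the top down.
\end{enumerate}
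\end{minipage}}\end{center}

\begin{lemma}\label{lem:swing}
On a loaded oscillator all twangs of {\sc Swing} are allowed, and there are at
least $2m^2(m-1)$ of them.
\end{lemma}
\begin{pf}
We claim that at the start of iteration $i$ the strands are as displayed,
except that $p_1,\dots,p_{i-1}$ remain only in $C_{2m+1}$ and
$q_1,\dots,q_{i-1}$ remain only in $C_0$.

A twang in Step~1 has the form \tw$(p_{i+1}p_iw)$, where $w$ is $f$, some
$z_j$, or $q_i$. By (O1) and (O2) the strand is concave at $p_i$, so the
triangle lies below it. By (N2) it is the lowest strand still at $p_i$, so no
occurrence is nested in it. The point $p_i$ also occurs in $C_{2m+1}$. Hence
the twang is allowed.

The same slope bounds put $p_1,\dots,p_{i-1}$ above the line $p_iw$, and
$q_1,\dots,q_{i-1}$ below the line $p_{i+1}q_i$. So if $w$ is $f$ or $z_j$, the
triangle contains no further point, and the strand simply loses $p_i$. If
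$w=q_i$, the further points in the triangle are exactly those of $Z$, by (O2)
and (O3), and the new chain is $(p_{i+1},z_m,q_i)$.

Now $m+1$ strands pass through $z_m$, and one through each other $z_j$. Each
has neighbors $p_{i+1}$ and $q_i$ there, and so is concave by (O3). Twanging
the lowest of several strands at $z_j$ is therefore allowed. It moves that
strand to $z_{j-1}$, or to the segment $p_{i+1}q_i$ if $j=1$. Thus Step~2 makes
$m$ twangs at each $z_j$. Afterwards $C_{m+j}$ passes through $z_j$, and
$C_1,\dots,C_m$ use the segment $p_{i+1}q_i$.

Steps~3 and~4 are the same process turned upside down, since
$p_{i+1}q_{i+1}$ passes above $Z$. They make another $m^2$ twangs at $Z$ and
establish the claim for $i+1$.
\end{pf}

\subsection{The Polygon}

Fix a large odd constant $\kappa$, let $m$ be large, and put
\[
M=\kappa m,\quad N=4M+1,\quad t=\lfloor N/1000\rfloor,\quad
\e=\frac{2\pi t}{N},\quad h=\frac{10m}{N},\quad \lambda=\frac{3h}{\e}.
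\]
Thus $\e$ is about $0.006$, while $h$ and $\lambda$ are $O(1/\kappa)$. Place
the oscillator near the origin by the map $(x,y)=(\lambda X,hY)$. Choose $\eta$
so small that $p_1q_1$ crosses the $y$-axis below height $\sin(3\pi/2N)$. At
the end, perturb all points into general position by an amount that is
negligible compared with every other parameter.

The \emph{pin} $b_k$, with $k$ taken modulo $N$, is the point of the unit
circle at polar angle $2\pi k/N-\pi/2$. So $b_0$ is the lowest pin, and
$b_{-k}$ is the mirror image of $b_k$. The \emph{outer anchor} $a_k$ lies on
the circle of radius $2$, at a polar angle $\pi/4$ greater than that of $b_k$.
We build the polygon from three kinds of paths.

\paragraph{Crossing strands.} For $0\le j\le2m+1$ and $k=M-m+j$, the strand
$C_j$ is initially $(a_{-k},b_{-k},\ \ldots\ ,b_k,a_k)$, where the dots stand
for
\[
\begin{array}{ll}
p_m,\dots,p_1,f & \text{if } j=0,\\
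z_j & \text{if } 1\le j\le m,\\
\text{nothing} & \text{if } m<j\le2m,\\
g,q_1,\dots,q_m & \text{if } j=2m+1.
\end{array}
\]
Both pins of $C_j$ have height $y=\sin\big(2\pi(j-m-\frac14)/N\big)$. This is
negative for $j\le m$ and positive for $j>m$, and it satisfies $|Y|<0.7$.

\paragraph{Spokes.} Every remaining pin $b_k\ne b_0$ lies on a path
$(c_k,b_k,a_k)$. Let $o=(0,\frac12)$ if $b_k$ is above the crossing strands,
and $o=(0,-\frac12)$ if it is below. The \emph{inner anchor} $c_k$ is the point
of the segment $ob_k$ at distance $\frac1{20}$ from $o$.

\paragraph{Finger.} The pin $b_0$ lies on the path $(c_0^-,b_0,c_0^+)$. These
two inner anchors are on the lower small circle, very close to its lowest
point, in the order $c_{-1},c_0^-,c_0^+,c_1$.

\medskip
The paths are pairwise disjoint. The edges $b_ka_k$ are rotated copies of one
segment, along which the distance to the origin increases. Inside the unit disk
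the crossing strands are $x$-monotone and correctly ordered at every vertex.
The inner edges of the spokes radiate from $(0,\pm\frac12)$. They are separated
from the crossing strands by the segments that join $(0,\frac12)$ to the pins
of $C_{2m+1}$, and $(0,-\frac12)$ to the pins of $C_0$.

We join the paths by short edges between consecutive anchors. There are
$2(M-m-1)$ upper spokes and equally many lower spokes. In each group, join the
first spoke to the second at their inner ends, the second to the third at their
outer ends, and so on. This gives a zigzag with one outer end on the left and
one on the right. Since $M-m-1$ is odd, the lower zigzag joins $c_{-1}$ to
$c_1$. Route this connection through the finger.

Next join $C_0$ to $C_1$ on the right, $C_1$ to $C_2$ on the left, and so on.
Both ends of this zigzag are on the left. Join them to the adjacent ends of the
two spoke zigzags. The result is a simple path from $a_{M-m-1}$ to $a_{M+m+2}$.

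Close the path outside the disk of radius $2$, going clockwise around the disk
and touching it once on the way, at $a_0$. Let the corner at $a_0$ be the tip
of a narrow empty triangle that points at the disk. We now have a simple
polygon with $O(m)$ vertices. Padding the closing path gives every
sufficiently large $n$, with $m=\Theta(n)$.

\subsection{Turning the Ring}

A \emph{corner} is a triple $(a_k,b_l,w)$ of consecutive vertices, read in
either direction, with $0\le l-k\le t$. Here $w$ is one of the following.
\begin{itemize}
\item[(i)] The inner anchor $c_k$, or $c_0^\pm$ if $k=0$.
\item[(ii)] If $a_k$ belongs to a crossing strand, an oscillator point or the
other current pin of that strand.
\end{itemize}
In the cascade below, the two pins of a crossing strand stay within $O(h)$ of
being antipodal.

\begin{lemma}\label{lem:slide}
For a corner, $\sp(a_kb_lw)$ begins with $a_k,b_{l+1}$. In case~(i) it then
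goes straight to $w$. In case~(ii) it goes to $w$ along the convex hull of
$b_{l+1}$, $w$ and the oscillator points in $\triangle b_lb_{l+1}w$.
\end{lemma}
\begin{pf}
At $b_l$, measure directions counterclockwise from the outward normal of the
unit circle. The anchor $a_k$ has direction between $70^\circ$ and $75^\circ$,
and $b_{l+1}$ has direction $90^\circ+180^\circ/N$. The point $w$ and all
oscillator points have directions between $145^\circ$ and $215^\circ$. Both
$a_k$ and $w$ are at distance at least $0.4$ from $b_l$, while
$|b_lb_{l+1}|=O(1/N)$. So $b_{l+1}$ lies inside $\triangle a_kb_lw$ and splits
it into three triangles. Points of $\triangle a_kb_{l+1}w$ cannot affect the
hull. We examine the other two triangles.

The triangle $a_kb_lb_{l+1}$ meets the unit disk only in the cap cut off by
$b_lb_{l+1}$, and meets the circle of radius $2$ only at $a_k$. It contains no
further point of $S$.

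The triangle $b_lb_{l+1}w$ lies in the unit disk, so it contains no further pin
or outer anchor. In case~(i) it stays within $0.01$ of the original edge
$wb_k$. It therefore avoids the oscillator and the other small circle, and it
meets its own small circle only at $w$. In case~(ii) it lies in the strip
$|y|<0.1$, which contains no inner anchor.

Finally, the same bounds on directions hold at $b_{l+1}$. So $a_k$, $w$ and the
oscillator lie in a wedge at $b_{l+1}$ of angle less than $180^\circ$, with
$a_k$ on its boundary. Hence $a_kb_{l+1}$ is an edge of the hull.
\end{pf}

We begin the forward move with \st$(c_0^+b_0,\,a_0)$, taking $x$ very close to
$b_0$. The segment $xa_0$ runs alongside $b_0a_0$, which is not an edge of the
polygon and is crossed by none. So $a_0$ sees $x$, and does so on its reflex
side. One of the two twangs in the stretch yields the edge $b_0a_0$. The other
has a triangle arbitrarily close to $\triangle a_0b_0c_0^+$, and yields
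$(a_0,b_1,c_0^+)$ by Lemma~\ref{lem:slide}. The finger has become
\[
(c_0^-,\ b_0,\ a_0,\ b_1,\ c_0^+).
\]
Twanging the original occurrence of $a_0$ only cuts off the narrow outside
triangle.

There are now $N+1$ corners on the $N$ pins. List them as follows: the original
corners at $b_1,\dots,b_{N-1}$, then $(a_0,b_0,c_0^-)$, then
$(a_0,b_1,c_0^+)$. A \emph{round} twangs them in this order. The first twang is
allowed by (N1). By Lemma~\ref{lem:slide}, each twang moves its corner onto the
pin occupied by the next corner in the cyclic list, and that corner may then be
twanged by (N1). So a round advances every corner by one pin and can be
repeated. We perform $t$ rounds, and leave all double contacts in the
oscillator untouched meanwhile.

\begin{lemma}\label{lem:load}
After $t$ rounds the oscillator is loaded.
\end{lemma}
\begin{pf}
Let $\ell$ and $r$ be the current left and right pins of a crossing strand. In
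each round the strand makes a \emph{right step}, which raises $r$, and later a
\emph{left step}, which lowers $\ell$ to the next pin $\ell'$. By
Lemma~\ref{lem:slide}, a left step replaces the edge $\ell w$ by the upper hull
of $\ell'$, $w$ and the oscillator points between $\ell w$ and $\ell'w$. A
right step does the same with a lower hull.

Call an oscillator vertex $w$ of the strand a \emph{left pivot} if the part
from $\ell$ to $w$ is the upper hull of $\{\ell,w\}\cup A$, where $A$ is the
set of oscillator points to the left of $w$ that lie on or below the strand. A
left step preserves this property, with the same set $A$, and a right step does
not affect it. Right pivots are defined symmetrically. From the start, the
following vertices are left and right pivots:
\[
p_m \text{ and } f \text{ for } C_0,\qquad
z_j \text{ and } z_j \text{ for } C_j\ (1\le j\le m),\qquad
g \text{ and } q_m \text{ for } C_{2m+1}.
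\]

Now let $m<j\le2m$. We show that $q_1$ becomes both a left and a right pivot of
$C_j$. The arc from $r$ counterclockwise to $\ell$ always spans between $2M-2m$
and $2M-1$ steps of the ring. So the chord $\ell r$ passes above the origin, at
a distance between $\sin(3\pi/2N)$ and $\sin\big((4m+1)\pi/2N\big)<0.7h$. It is
nearly horizontal, and thus crosses the $y$-axis above $p_1q_1$ and below $g$.

Initially the strand follows this chord and passes below $Q$. Whenever the
chord is below $q_1$, it is above the line $p_1q_1$ for all $x\le0$, and so
above $P\cup Z\cup\{f\}$. The strand therefore meets no oscillator point until
a right step lifts the chord above some point of $Q$. This must happen, because
after $t$ rounds the chord has slope $(\lambda/h)\tan\e>3$.

At that step the strand becomes the lower hull of $\{\ell,r\}\cup Q$. The line
$\ell q_1$ lies above the previous chord, so it crosses the $y$-axis above
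$p_1q_1$ and has slope less than $1.1$. By (O1) the rest of $Q$ is above this
line. Hence $q_1$ is the vertex after $\ell$. The edge $\ell q_1$ lies between
the old and new chords, so it passes above $P\cup Z\cup\{f\}$ and below $g$.
Thus $q_1$ is a left and a right pivot, as claimed.

It remains to evaluate the hulls after $t$ rounds. Then $\ell$ has polar angle
$\pi+\e+O(h)$, and the oscillator is within $O(\lambda)$ of the origin. So the
slope of $\ell p_m$ tends to $3\tan\e/\e$ as $\kappa$ grows, and exceeds $2.1$
for our choice of $\kappa$. By (O1)--(O3), for each left pivot $w\ne p_m$
listed above the upper hull is $(\ell,p_m,\dots,p_1,w)$. The right sides are
symmetric, and the strands keep their order by (N2). This is the loaded state.
\end{pf}

We now run {\sc Swing} and then finish the cascade in any way.
Lemmas~\ref{lem:swing} and~\ref{lem:load} give at least $2m^2(m-1)$ twangs with
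$m=\Theta(n)$. With Theorem~\ref{thm:upper}, this proves the main result.

\begin{theorem}\label{thm:main}
$T(n)=\Theta(n^3)$. The lower bound holds for points in general position.
\end{theorem}

\section{Forced Flip Sequences}
\label{sec:flips}

In a red-blue matching every segment joins a red point to a blue point. A flip
replaces crossing segments $rb$ and $r'b'$ by $rb'$ and $r'b$. If there is only
one crossing, there is only one flip. We construct a matching in which this
remains true for quadratically many steps. The notation below is independent of
Section~\ref{sec:lower}.

One segment, the \emph{probe}, takes part in every flip. It passes through a
\emph{fence} of $m$ segments, one at a time, and shifts each of them by one
position. Four \emph{guides} then lead it around for another pass. The guides
are used up, but the fence is reused $m$ times.

\subsection{The Fence}

Let $m\ge2$. Take red points $s_k=(2k,0)$ for $1-m\le k\le m$. Take blue points
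$t_i=(i,1)$ and $h_j=(2j+1,2)$ for $1\le i,j\le m$. At the start of pass $j$,
the fence consists of the segments $t_is_{i-j+1}$, and the probe is
$h_js_{1-j}$. Write $e_j=s_{m+1-j}$.

\begin{lemma}\label{lem:fence}
From this position, the fence and the probe have exactly one crossing for $m$
successive flips. After these flips the fence consists of the segments
$t_is_{i-j}$, the probe is $h_je_j$, and they have no crossing.
\end{lemma}
\begin{pf}
After $i-1$ flips the probe is $h_js_{i-j}$, and the fence consists of
$t_ls_{l-j}$ for $l<i$ and $t_ls_{l-j+1}$ for $l\ge i$. These fence segments
are disjoint. The probe has $x=i+\frac12$ at height $1$. So the segments with
$l<i$ lie to its left, those with $l>i$ lie to its right, and the one with
$l=i$, if it exists, crosses it. Flipping that crossing gives the position for
$i+1$.
\end{pf}

\subsection{The Guides}

Let $\Lambda$ be the line $y=1-x/(100m)$. All points $s_k$ lie below it and all
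points $h_j$ above it. For $1\le j<m$ we add two red points on the line
$x+y=200m+j$. The point $u_j$ lies on $\Lambda$, and the point $w_j$ lies
directly above $s_{-j}$. Note that $u_j$ has $200m<x<203m$ and $-1.03<y<-1$.

Between passes $j$ and $j+1$ the probe is to take the positions
\[
h_je_j,\qquad h_ju_j,\qquad h_{j+1}u_j,\qquad h_{j+1}w_j,\qquad h_{j+1}s_{-j}.
\]
Each step moves one endpoint, along one of the four guides
\[
e_j\to u_j,\qquad h_j\to h_{j+1},\qquad u_j\to w_j,\qquad w_j\to s_{-j}.
\]
The two ends of a guide $\alpha\to\beta$ have the same color. We realize it by
a segment $\alpha'\beta$, where $\alpha'$ is a new point of the other color,
very close to $\alpha$. If the probe $\alpha\omega$ crosses $\alpha'\beta$, the
flip produces the next probe $\beta\omega$ and a tiny segment $\alpha\alpha'$.

\begin{lemma}\label{lem:local}
Let $\alpha\to\beta$ be a guide, and let $\alpha\omega$ be the last probe
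position with endpoint $\alpha$. There are points $\alpha'$ arbitrarily close
to $\alpha$ for which $\alpha'\beta$ crosses $\alpha\omega$, but crosses no
other probe position, fence segment or guide that ends at $\alpha$.
\end{lemma}
\begin{pf}
Let $W$ be the wedge at $\alpha$, of angle less than $\pi$, bounded by
$\alpha\omega$ and $\alpha\beta$. It suffices to show that none of the other
segments lies in $W$. We may then put $\alpha'$ just outside $W$, in a direction
close to that of $\omega$. There are four cases.

If $\alpha=e_j$, then $\omega=h_j$, and $u_j$ lies to the right of the line
$e_jh_j$. The other segments go to points $t_i$, or to points $h_l$ with $l<j$.
All of these lie to the left of that line.

If $\alpha=h_j$, then $W$ lies between the direction of $u_j$ and the rightward
horizontal. The segment $h_ju_j$ has slope between $-1/(60m)$ and $0$. A segment
to a point $s_k$ on the right has slope less than $-1/m$. The segment to
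$u_{j-1}$ is steeper than $h_ju_j$, because $h_j$ is above $\Lambda$. All
remaining segments go to the left.

If $\alpha=u_j$, the points $e_j,h_j,h_{j+1},w_j$ appear from $\alpha$ in this
angular order, within a half-plane, and $W$ is spanned by the last two.

If $\alpha=w_j$, the same is true of the points $u_j,h_{j+1},s_{-j}$.
\end{pf}

The next lemma treats each guide as the segment $\alpha\beta$. A guide is
\emph{unused} until the probe has moved along it.

\begin{lemma}\label{lem:global}
Two guides meet only at a common endpoint. At every stage, an unused guide
meets the fence and the probe only at a common endpoint. The three probe
positions $h_ju_j$, $h_{j+1}u_j$ and $h_{j+1}w_j$ miss the fence.
\end{lemma}
\begin{pf}
The $x$-axis and $\Lambda$ meet at $(100m,0)$. As $j$ grows, $e_j$ and $u_j$
both move away from this point. So the guides $e_ju_j$ are disjoint. Apart from
their ends, they lie below both the $x$-axis and $\Lambda$. The guides $u_jw_j$
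lie on distinct parallel lines and, apart from $u_j$, above $\Lambda$. The
guides $w_js_{-j}$ lie on distinct vertical lines with $x<0$. If $i<j$, then
$u_iw_i$ lies to the right of $w_js_{-j}$; if $i>j$, it passes above $w_j$. The
guides $h_jh_{j+1}$ lie on $y=2$ with $0<x\le2m+1$, away from all the others.
This proves the first claim.

During pass $j$, the fence and the probe lie in the box
$[2-2j,\,2m+1]\times[0,2]$, and reach its top and bottom only at their
endpoints. The unused guides miss this box, except for points on its top and
bottom. This proves the second claim during the pass. It also proves it for the
fence until the next pass begins.

The probes $h_ju_j$ and $h_{j+1}u_j$ lie in the region $x>0$, $x+y\le200m+j$.
Apart from their ends, they lie above $\Lambda$ and below $y=2$. The probe
$h_{j+1}w_j$ lies in the region $x\ge-2j$, $y\ge2$, $x+y\le200m+j$, and meets
its boundary only at its ends. So these three probes meet unused guides only at
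common endpoints. Each has height greater than $1.9$ wherever $x\le2m$, and
hence misses the fence.
\end{pf}

\begin{theorem}\label{thm:flips}
For $m\ge2$ and $n=5m-3$, there is a red-blue matching of $n$ segments, in
general position and with exactly one crossing, that has a unique untangling
sequence. This sequence has $m^2+4(m-1)$ flips. Consequently $d(n)=\Omega(n^2)$.
\end{theorem}
\begin{pf}
Perturb the points $s_k,t_i,h_j,u_j,w_j$ slightly into general position. The
crossings and non-crossings established above persist. Now choose the points
$\alpha'$ by Lemma~\ref{lem:local}. Take them so close to $\alpha$ that
Lemma~\ref{lem:global} still applies away from common endpoints, and that the
tiny segment $\alpha\alpha'$ misses every segment of the construction that does
not end at $\alpha$ or $\alpha'$. This can be done in general position.

The initial matching consists of the fence segments $t_is_i$, the probe
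$h_1s_0$ and the $4(m-1)$ guides. It uses every point exactly once and has
$5m-3$ segments.

At each later stage, the matching consists of the fence, the probe, the unused
guides, and one tiny segment for each used guide. By
Lemmas~\ref{lem:fence}--\ref{lem:global}, the only crossing is between the probe
and the next fence segment or guide in our schedule. So every flip is forced.
The process stops after $m$ passes of $m$ flips each, separated by $m-1$ groups
of four flips. For other values of $n$, add up to four short segments far away.
\end{pf}

Deleting the probe $h_1s_0$ leaves a crossing-free matching. Thus adding one
segment to a crossing-free red-blue matching can force quadratically many
flips. The same lower bound holds for uncolored matchings if the untangler
chooses the crossing and an adversary chooses the two new segments.

\section{Open Problems}
\label{sec:open}

Theorem~\ref{thm:main} settles the longest cascade, but our example relies on
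the order of the twangs. Is there always an order that ends a cascade in
$O(n^2)$ twangs, or can a cubic cascade be forced?

For red-blue matchings, $d(n)$ now lies between $\Omega(n^2)$ and $O(n^3)$. Our
probe uses up four guides on each pass, so a longer forced sequence of this
kind would need guides that can be reused.

For tours, the lower bound on shortest untangling sequences is still linear. A
probe that moves past a vertex of degree two generally crosses both of its
edges, and this gives the untangler a choice that our construction denies it.
It would be interesting to know whether that choice always saves time.

\end{document}
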